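\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Simple Lyapunov spectrum without coding]{Simple Lyapunov spectrum of partially hyperbolic diffeomorphisms, without coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marin, Obata and Poletti found a class of volume-preserving partially hyperbolic diffeomorphisms that are $C^r$-approximated by $C^2$-open sets of maps with simple strong stable and strong unstable Lyapunov spectrum. We give a short proof of their theorem, under a weaker bunching condition. It uses no symbolic dynamics, no pinching periodic point and no earlier simplicity criterion. Instead, we show that a multiple exponent forces all the homoclinic transition maps of a periodic point into an algebraic hypersurface of bounded degree.
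\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of an ergodic measure are the rates at which tangent vectors grow along typical orbits. The spectrum is called \emph{simple} when each exponent has multiplicity one. This note concerns the abundance of simple spectrum among volume-preserving partially hyperbolic diffeomorphisms.

For linear cocycles over a fixed base map, the subject starts with the work of Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM} on independent matrices. Bonatti--Viana \cite{BV} and Avila--Viana \cite{AV1} obtained simplicity over Markov shifts from two conditions, called pinching and twisting. Backes--Poletti--Varandas--Lima \cite{BPVL} carried this over to non-uniformly hyperbolic maps. A derivative cocycle is harder to handle, since every perturbation of it also moves the base. Marin--Obata--Poletti \cite{MOP} overcame this in the following setting.

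Let $M$ be a closed manifold with a smooth volume $m$, and let $f$ be partially hyperbolic, with splitting $E^{uu}\oplus E^c\oplus E^{ss}$. Put
\[
c_u(f)=\lim_{n\to\infty}\frac1n\log\max_{x\in M}\|Df^n_x|_{E^{uu}}\|\,\|(Df^n_x|_{E^{uu}})^{-1}\|,
\]
and $c(f)=\max\{c_u(f),c_u(f^{-1})\}$. An ergodic measure, or a periodic point, is \emph{$\chi$-hyperbolic} if none of its exponents lies in $[-\chi,\chi]$. Given $r\ge2$, let $\mathcal A$ consist of the $C^r$ volume-preserving partially hyperbolic diffeomorphisms that are stably ergodic, have no zero exponent, and are continuity points of the center exponents.

\begin{ltheorem}\label{A}
Let $f\in\mathcal A$. Suppose that $m$ is $\chi$-hyperbolic and that $c(f)<\chi$. Then there are a neighborhood $\mathcal U$ of $f$ in $\Diff^2_m(M)$ and a $C^2$-open set $\mathcal W\subset\mathcal U$, which is $C^r$-dense in $\mathcal U\cap\Diff^r_m(M)$, with the following property. Every $g\in\mathcal W$ is ergodic, and all the Lyapunov exponents of $Dg|_{E^{uu}}$ and $Dg|_{E^{ss}}$ for $m$ have multiplicity one.
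\end{ltheorem}

This contains the main theorem of \cite{MOP}, the first one stated there. That theorem assumes that $f$ is \emph{$su$-bunched}, meaning that the strong bundles are $\alpha$-H\"older and have non-conformality less than $\alpha\chi/2$. Since $\alpha\le 1$, this implies $c(f)<\chi$. We do not treat the results of \cite{MOP} on measures of maximal entropy and other equilibrium states.

The proof in \cite{MOP} codes $m$ by an irreducible countable Markov shift \cite{S,O,BCS1}, uses the product structure of the lifted measure \cite{BPVL}, and applies the criterion of \cite{AV1}. The pinching point is supplied by a perturbation theorem of Avila--Crovisier--Wilkinson \cite{ACW}. None of these steps is needed here. Our tools are Pesin theory, Katok's horseshoe theorem and Ledrappier's invariance principle \cite{L}.

The invariance principle is a statement about cocycles with only one exponent, so we apply it to a single Oseledets space $V$. This space is a quotient of two members of the fast flag, which is invariant under unstable holonomy. It is also a quotient of two members of the slow flag, which is invariant under stable holonomy. We get a measure on $\PP V$ that can be transported in both directions. If $\dim V\ge2$, the two transports can agree only when the holonomies satisfy a polynomial equation of bounded degree. This gives a criterion, Theorem~\ref{B}, that can be met by perturbing the derivative at finitely many homoclinic points.

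Several ideas come from earlier work. Bonatti--G\'omez-Mont--Viana \cite{BGV} combined Ledrappier's theorem with holonomies to separate the extremal exponents, and Viana \cite{V} did so over non-uniformly hyperbolic maps. Transition maps come from \cite{BV}, and the role of Zariski density from \cite{GM}. The closest antecedent of our use of subquotients that we know is due to Lessa \cite{Le}. For independent matrices, he bounds the gaps between exponents from below by entropies along fibers of the flag space, and points out the connection with simplicity. Other approaches to simplicity are in \cite{BDQ,BF,EM}. The plan of testing a criterion at a periodic point that stays homoclinically related to $m$ is that of \cite{MOP}, and Section~\ref{s.hom} is a shortened form of their argument for this persistence.

The quoted results and the criterion are stated in Section~\ref{s.prelim}.

\section{Preliminaries and statements}\label{s.prelim}

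We write $\Diff^r_m(M)$ for the $C^r$ diffeomorphisms preserving $m$. Partial hyperbolicity means that $E^{uu}\oplus E^c\oplus E^{ss}$ is a dominated splitting of $TM$, with $E^{uu}$ uniformly expanded and $E^{ss}$ uniformly contracted. For $f\in\mathcal A$ we use only the following consequence of stable ergodicity and continuity: every $g\in\Diff^2_m(M)$ that is $C^2$-close to $f$ is ergodic, and its center exponents tend to those of $f$ as $g\to f$.

When the map $g$ is understood, we write $x_n=g^n(x)$. The number $\chi>0$ is fixed. A pair $(x,y)$ is \emph{$K$-stable} if
\[
\dist(x_n,y_n)\le Ke^{-\chi n}\quad\text{for all }n\ge0,
\]
and \emph{$K$-unstable} if it is $K$-stable for $g^{-1}$. The set of transverse intersection points of $W$ and $W'$ is denoted $W\pitchfork W'$.

\subsection{Volume-preserving maps}
Let $g\in\Diff^2_m(M)$, with $m$ ergodic and $\chi$-hyperbolic. Let $E^+$ and $E^-$ be the sums of the Oseledets spaces with positive and with negative exponents. We need four standard facts, which also apply to $g^{-1}$. For the first three see \cite{P} and \cite[Chapters 7 and 8]{BP}.

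\smallskip
\noindent\textbf{(P1)} \emph{Unstable manifolds.} For almost every $x$, the points whose backward orbits approach that of $x$ exponentially form an immersed manifold $W^u(x)$, tangent to $E^+_x$. On each compact disc $D\subset W^u(x)$ we have $\|Dg^{-n}|_{TD}\|\le C_De^{-\chi n}$ for $n\geq 0$.

\smallskip
\noindent\textbf{(P2)} \emph{Absolute continuity.} A set of full volume contains Lebesgue almost every point of $W^u(x)$, for almost every $x$. If $D$ is an immersed submanifold of dimension $\dim E^+$ and $Z$ is a null subset of $D$, then $W^s(x')\pitchfork D$ is disjoint from $Z$ for almost every $x'$. (The latter is the absolute continuity of the stable holonomy on Pesin blocks, applied to the iterates of $D$, together with Fubini's theorem.)

\smallskip
\noindent\textbf{(P3)} \emph{Uniformity on blocks.} Let $\Delta(g,C,\varepsilon)$ be the set of regular points $x$ with
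\[
\|Dg^j|_{E^-(x_k)}\|,\ \|Dg^{-j}|_{E^+(x_k)}\|\le Ce^{-\chi j/2+\varepsilon|k|}\qquad(j\ge0,\ k\in\mathbb Z).
\]
Let $\varepsilon$ be small in terms of $\chi$ and a $C^2$ bound on $g^{\pm1}$. Then each $x\in\Delta(g,C,\varepsilon)$ has a local unstable manifold, which is a graph over a ball of radius $\rho$ in $E^+_x$ with $C^{1+\beta}$ norm at most $C'$. Its points $y$ satisfy $\dist(x_{-n},y_{-n})\le C'e^{-\chi n/4}$ for $n\geq 0$. The positive constants $\rho,\beta,C'$ depend only on $C,\varepsilon,\chi$ and the $C^2$ bound. (The usual condition on angles is automatic: unit vectors in $E^+(x_k)$ and $E^-(x_k)$ are at distance at least $1$ after $O(1+\varepsilon|k|)$ iterates.)

\smallskip
\noindent\textbf{(P4)} \emph{Subordinate partitions} \cite[Section 3]{LS}. There are a measurable partition $\xi$, a union of atoms $Y$ with $m(Y)>0$, and a constant $K$ such that, modulo a null set:
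\begin{itemize}
\item $g(\xi(x))\subset\xi(x_1)$, and $\xi(x)$ contains a neighborhood of $x$ in $W^s(x)$;
\item any two points in the same atom of $Y$ form a $K$-stable pair.
\end{itemize}
(In the construction, $Y$ is a disjoint union of pieces of local stable manifolds of one Pesin block. These pieces and $M\setminus Y$ form a partition $\zeta$, and $\xi=\bigvee_{n\ge0}g^{-n}\zeta$.)

\smallskip
A hyperbolic periodic point $p$ is \emph{homoclinically related} to $m$, written $p\sim_h m$, if both $W^u(x)\pitchfork W^s(\mathcal O(p))$ and $W^s(x)\pitchfork W^u(\mathcal O(p))$ are non-empty for almost every $x$. By ergodicity, each of these conditions holds either almost everywhere or almost nowhere. We use the following part of Katok's horseshoe theorem \cite{K}; see \cite[Theorem 2.12]{BCS1} and \cite[Theorem 3.3]{ACW}.

\begin{theo}[Katok]\label{katok}
There is a $\chi$-hyperbolic periodic point $p\sim_h m$ such that $W^u(p)\pitchfork W^s(p)$ contains a point other than $p$.
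\end{theo}

\subsection{The invariance principle}
The next result is from \cite{L}; see also \cite{BGV,AV2}.

\begin{theo}[Ledrappier]\label{led}
Let $T$ be an ergodic automorphism of a Lebesgue space $Y$. Let $\xi$ be a measurable partition such that $T(\xi(x))\subset\xi(Tx)$ and $\bigvee_nT^n\xi$ is the partition into points. Let $B\colon Y\to\GL(e,\R)$ be measurable and constant on atoms, with $\log\|B^{\pm1}\|$ integrable. Suppose that all Lyapunov exponents of $B$ are equal. Then any measurable family of probability measures $\nu_x$ on $\PP(\R^e)$ with $B(x)_*\nu_x=\nu_{Tx}$ is constant on atoms, modulo a null set.
\end{theo}

\subsection{Simplicity criterion}
Let $g$ be partially hyperbolic, and put
\[
E=E^{uu},\qquad d=\dim E,\qquad F=Dg|_E.
\]
Fix an embedding of $M$ in some $\R^\ell$. Let $\pi_x\colon\R^\ell\to E_x$ be the projection along $E'_x=E^c_x\oplus E^{ss}_x\oplus(T_xM)^\perp$. The \emph{holonomies} of a stable and of an unstable pair are, respectively,
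\begin{equation}\label{hol}
H^s_{x,y}=\lim_{n\to+\infty}(F^n_y)^{-1}\pi_{y_n}F^n_x,\qquad
H^u_{x,y}=\lim_{n\to-\infty}(F^n_y)^{-1}\pi_{y_n}F^n_x.
\end{equation}
Lemma~\ref{l.hol} shows that they exist when $g$ is $C^2$ and $c_u(g)<\chi$. For a $\chi$-hyperbolic periodic point $p$ and $z\in W^u(p)\pitchfork W^s(p)$, the \emph{transition map} is
\[
\psi_z=H^s_{z,p}H^u_{p,z}\in\GL(E_p).
\]

\begin{defn}
The point $p$ is \emph{rich} if no non-zero polynomial of degree at most $2d$ on $\End(E_p)$ vanishes at all the maps $\psi_z$.
\end{defn}

Let $Q_1,\dots,Q_J$ be a basis of the polynomials of degree at most $2d$. Then $p$ is rich exactly when there are points $z^1,\dots,z^J\in W^u(p)\pitchfork W^s(p)$ such that
\begin{equation}\label{det}
\det\big(Q_j(\psi_{z^i})\big)_{i,j}\neq0.
\end{equation}
As a function of $J$ matrices, this determinant is a non-zero polynomial, because the $Q_j$ are linearly independent.

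\begin{ltheorem}\label{B}
Let $g\in\Diff^2_m(M)$ be partially hyperbolic, with $m$ ergodic and $\chi$-hyperbolic, and with $c_u(g)<\chi$. If some $\chi$-hyperbolic periodic point $p\sim_h m$ is rich, then $F$ has simple Lyapunov spectrum for $m$.
\end{ltheorem}

\section{Linear cocycles}

\subsection{Holonomies}
We use the telescoping argument of \cite{BGV}. Because the fibers are compared through $\pi$, the H\"older exponent of $E$ plays no role.

\begin{lemma}\label{l.hol}
Let $f$ be a $C^2$ partially hyperbolic diffeomorphism with $c_u(f)<\chi$. For all $g$ in a $C^2$-neighborhood of $f$, we have $c_u(g)<\chi$ and the limits \eqref{hol} exist. Moreover, for $H=H^s$ and $H=H^u$:
\begin{enumerate}
\item[(a)] $H_{x,x}=\mathrm{Id}$ and $H_{y,z}H_{x,y}=H_{x,z}$;
\item[(b)] $H_{x_n,y_n}F^n_x=F^n_yH_{x,y}$ for all $n\in\mathbb Z$;
\item[(c)] for fixed $K$, the map $H_{x,y}$ is bounded, and continuous in $(g,x,y)$, over the $K$-stable (respectively $K$-unstable) pairs.
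\end{enumerate}
\end{lemma}

\begin{proof}
Extend $Dg_x$ by zero on $(T_xM)^\perp$ to a linear map $A_x$ of $\R^\ell$. Then $x\mapsto A_x$ is Lipschitz, uniformly in $g$, and $\pi_{x_1}A_x=F_x\pi_x$. Fix $c\in(c_u(f),\chi)$. By domination and continuity, there is $N$ such that
\[
\|A^N_x\|\,\|(F^N_y)^{-1}\|\le e^{cN},\qquad \|A^N_x|_{E'_x}\|\,\|(F^N_y)^{-1}\|\le\tfrac12
\]
whenever $g$ is close to $f$ and $y$ is close to $x$. In particular $c_u(g)\le c$. The orbits of a $K$-stable pair are close except at boundedly many times $n\ge0$, so
\begin{equation}\label{bunch}
\|A^n_x\|\,\|(F^n_y)^{-1}\|\le C_Ke^{cn},\qquad \|A^n_x|_{E'_x}\|\,\|(F^n_y)^{-1}\|\to0.
\end{equation}
The maps $T_n=(F^n_y)^{-1}\pi_{y_n}A^n_x\colon\R^\ell\to E_y$ satisfy $T_0=\pi_y$ and
\[
T_{n+1}-T_n=(F^{n+1}_y)^{-1}\pi_{y_{n+1}}(A_{x_n}-A_{y_n})A^n_x=O\big(e^{cn}\dist(x_n,y_n)\big).
\]
Hence they converge uniformly, which gives (c), and (b) is immediate from \eqref{hol}. By \eqref{bunch} the limit vanishes on $E'_x$, so it equals $H^s_{x,y}\pi_x$. Summing the same series for the pair $(x_n,y_n)$ gives
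\[
H^s_{x_n,y_n}\pi_{x_n}=\pi_{y_n}+O(e^{-\chi n}).
\]
It follows that $H^s_{y_n,z_n}H^s_{x_n,y_n}-H^s_{x_n,z_n}=O(e^{-\chi n})$. By (b) and \eqref{bunch},
\[
H^s_{y,z}H^s_{x,y}-H^s_{x,z}=O(e^{(c-\chi)n})\quad\text{for all }n\ge0,
\]
and (a) follows.

For a $K$-unstable pair take $T_n=A^n_{y_{-n}}F^{-n}_x\colon E_x\to\R^\ell$. Now $T_0$ is the inclusion, and
\[
T_{n+1}-T_n=A^n_{y_{-n}}(A_{y_{-n-1}}-A_{x_{-n-1}})F^{-n-1}_x=O\big(e^{cn}\dist(x_{-n},y_{-n})\big).
\]
Domination gives $(1-\pi_y)T_n\to0$, so the limit is $H^u_{x,y}$. Also $H^u_{x_{-n},y_{-n}}$ is within $O(e^{-\chi n})$ of the inclusion. Properties (a)--(c) follow as before.
\end{proof}

\subsection{Marked flags}
A \emph{marked flag of rank $e$} in a vector space $E$ is a triple $\bu=(U_0,U_1,\nu)$, where $U_0\subset U_1$ are subspaces with $\dim U_1/U_0=e$, and $\nu$ is a probability measure on $\PP(U_1/U_0)$. Linear isomorphisms act on marked flags in the obvious way.

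\begin{defn}
We say that $\bu=(U_0,U_1,\nu)$ \emph{matches} $\bs=(S_0,S_1,\nu')$ if there is a subspace $V$ with
\[
E=U_0\oplus V\oplus S_0,\qquad U_1=U_0\oplus V,\qquad S_1=V\oplus S_0,
\]
and the resulting isomorphism $U_1/U_0\cong V\cong S_1/S_0$ sends $\nu$ to $\nu'$.
\end{defn}

\begin{lemma}\label{l.alg}
Let $\bu,\bs$ be marked flags of rank $e\ge2$ in a space $E$ of dimension $d$. There is a non-zero polynomial of degree at most $2d$ on $\End(E)$ that vanishes at every $\psi\in\GL(E)$ for which $\psi\bu$ matches $\bs$.
\end{lemma}

\begin{proof}
We may assume that such a $\psi$ exists. Put $k=\dim U_0$, so that $\dim S_1=d-k$. In the source, take a basis whose initial segments span $U_0$ and $U_1$. In the target, take one whose final segments span $S_0$ and $S_1$. Write $\psi=(\psi_{ij})$ in blocks of sizes $k$, $e$, $d-k-e$.

Suppose that $\psi\bu$ matches $\bs$. Then $\psi_{11}$ is invertible, since $\psi U_0\cap S_1=0$. The vector $\psi(v_1,v_2,0)$ lies in $S_1$ exactly when $v_1=-\psi_{11}^{-1}\psi_{12}v_2$. So the isomorphism $U_1/U_0\to S_1/S_0$ given by the matching is
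\[
L(\psi)=\psi_{22}-\psi_{21}\psi_{11}^{-1}\psi_{12},
\]
and $L(\psi)_*\nu=\nu'$. It suffices to find a non-zero quadratic form $Q$ on $e\times e$ matrices that vanishes on $\{L\in\GL(e,\R):L_*\nu=\nu'\}$. Indeed, $Q\big(\det(\psi_{11})L(\psi)\big)$ is then a polynomial in $\psi$ of degree $2(k+1)\le2d$. It is non-zero, as one sees by taking $\psi_{11}=\mathrm{Id}$ and $\psi_{12}=0$.

The set in question is a coset of the stabilizer $\Gamma$ of $\nu$, so we only need a form vanishing on $\Gamma$. We use Furstenberg's dichotomy \cite{F} for the closed group $\Gamma_1=\{L\in\Gamma:|\det L|=1\}$.

If $\Gamma_1$ is bounded, it preserves an inner product. Take $Q(L)=\langle Lv,Lw\rangle$, where $v,w$ are non-zero and orthogonal.

Otherwise, there are $L_n\in\Gamma_1$ such that $L_n/\|L_n\|$ converges to a non-zero singular matrix $L_\infty$, and $L_n(\ker L_\infty)$ converges to a subspace $W$. For every line, its images under $L_n$ approach $\PP(\operatorname{im}L_\infty)\cup\PP W$. Hence this set carries $\nu=(L_n)_*\nu$. Choose non-zero linear forms $\ell_1,\ell_2$ vanishing on the proper subspaces $\operatorname{im}L_\infty$ and $W$, and choose $[v]\in\operatorname{supp}\nu$. Since $\Gamma$ preserves $\operatorname{supp}\nu$, we can take $Q(L)=\ell_1(Lv)\ell_2(Lv)$.
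\end{proof}

\section{Proof of Theorem~\ref{B}}

Let $g$ and $p$ be as in the theorem. Fix an Oseledets space $V_x\subset E_x$ of $F$, with exponent $\lambda$ and dimension $e$. Let $U_0(x)$ and $S_0(x)$ be the sums of the Oseledets spaces of $F$ with exponent greater than $\lambda$ and less than $\lambda$, respectively. Put $U_1=U_0\oplus V$ and $S_1=V\oplus S_0$.

The probability measures on the bundle $\PP V$ that project to $m$ form a compact convex set, on which $F$ acts continuously \cite[Section 1.5]{Ar}. A fixed point gives a measurable family $\nu_x$ on $\PP V_x$ with $(F_x)_*\nu_x=\nu_{x_1}$. Identifying $V$ with $U_1/U_0$ and with $S_1/S_0$, we obtain $F$-invariant families of marked flags
\[
\bu(x)=(U_0(x),U_1(x),\nu_x),\qquad \bs(x)=(S_0(x),S_1(x),\nu_x).
\]
By construction, $\bu(x)$ matches $\bs(x)$.

\begin{lemma}\label{l.inv}
There is an invariant set $G$ of full measure such that, for $x,y\in G$,
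\[
\bs(y)=H^s_{x,y}\bs(x)\ \text{ if }y\in W^s(x),\qquad \bu(y)=H^u_{x,y}\bu(x)\ \text{ if }y\in W^u(x).
\]
\end{lemma}

\begin{proof}
We prove the first assertion. The second follows by reversing time. We work on an invariant set of regular points of full measure. By Lemma~\ref{l.hol}, stable holonomies preserve the forward growth rate of every vector. So they preserve $S_0$ and $S_1$, and act on $S_1/S_0$.

Take $\xi$ and $Y$ from (P4), and let $T=g^\tau$ be the first return map to $Y$. The return time $\tau$ is constant on atoms, and $T(\xi(x))\subset\xi(Tx)$. The atoms of $T^n\xi$ have diameter at most $Ke^{-\chi n}$, so these partitions generate.

Choose measurably a point in each atom of $Y$ and an orthonormal basis of $S_1/S_0$ at that point. Spread the basis over the atom by $H^s$. In these bases, holonomies within an atom are the identity. By Lemma~\ref{l.hol}(b), the matrix $B(x)$ of $F^{\tau(x)}_x$ on $S_1/S_0$ is therefore constant on atoms. By Lemma~\ref{l.hol}(c), the bases are a bounded distortion of orthonormal ones. Thus $\log\|B^{\pm1}\|=O(\tau)$ is integrable, by Kac's lemma, and all the exponents of $B$ equal $\lambda/m(Y)$.

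Theorem~\ref{led} now gives $\bs(y)=H^s_{x,y}\bs(x)$ whenever $x\in Y$ and $y\in\xi(x)$, provided that $x$ and $y$ avoid a null set. We may take this null set to be invariant. For almost every $x$ and every $y\in W^s(x)$, recurrence and (P4) give $n\geq 0$ with $x_n\in Y$ and $y_n\in\xi(x_n)$. Pulling back by $F^n$ finishes the proof.
\end{proof}

Let $q$ be the period of $p$, and let $P=F^q_p$.

\begin{prop}\label{p.key}
There are marked flags $\bu,\bs$ of rank $e$ in $E_p$ with the following property. For each $z\in W^u(p)\pitchfork W^s(p)$ there is a sequence $\psi_{z,n}\to\psi_z$ in $\GL(E_p)$ such that $\psi_{z,n}P^n\bu$ matches $P^{-n}\bs$ for all large $n$.
\end{prop}

\begin{proof}
By (P2), for almost every $x$ and then almost every $x'$,
\begin{equation}\label{typical}
W^u(x_n)\pitchfork W^s(x'_{-n})\subset G\quad\text{for all }n\ge0.
\end{equation}
Since $p\sim_h m$, we can choose such $x,x'\in G$ together with points
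\[
w\in W^u(x)\pitchfork W^s(p),\qquad w'\in W^s(x')\pitchfork W^u(p).
\]
Define $\bu=H^s_{w,p}H^u_{x,w}\bu(x)$ and $\bs=H^u_{w',p}H^s_{x',w'}\bs(x')$. Now fix $z$.

By the inclination lemma, for $n\ge n_0$ there are discs $D_n\subset W^u(x_{nq})$ through $w_{nq}$, with $g^{-q}D_{n+1}\subset D_n$, that converge in $C^1$ to a small local unstable manifold of $p$. As $p$ is $\chi$-hyperbolic, we may assume that $g^{-q}\colon D_{n+1}\to D_n$ contracts by $e^{-\chi q}$ in a norm adapted to $p$. Backward iterates contract $D_{n_0}$ at rate $\chi$, by (P1). So any two points of $D_n$ form a $K$-unstable pair, with $K$ independent of $n$. Replacing $D_n$ by $g^{lq}D_{n-l}$ for a fixed $l$, and enlarging $K$, we may assume that the limit disc has $z$ in its interior.

In the same way we get discs $D'_n\subset W^s(x'_{-nq})$ through $w'_{-nq}$, whose pairs are $K$-stable, and which converge to a disc in $W^s(p)$ around $z$. For large $n$, the discs $D_n$ and $D'_n$ meet transversally at a point $y=y(n)$ that tends to $z$. By \eqref{typical}, $y\in G$.

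Write $a=w_{nq}$ and $b=w'_{-nq}$. Lemmas~\ref{l.hol} and~\ref{l.inv} give
\begin{align*}
\bu(y)&=H^u_{a,y}F^{nq}_wH^u_{x,w}\bu(x)=H^u_{a,y}H^s_{p,a}P^n\bu,\\
\bs(y)&=H^s_{b,y}F^{-nq}_{w'}H^s_{x',w'}\bs(x')=H^s_{b,y}H^u_{p,b}P^{-n}\bs.
\end{align*}
Since $\bu(y)$ matches $\bs(y)$, the map
\[
\psi_{z,n}=H^u_{b,p}H^s_{y,b}H^u_{a,y}H^s_{p,a}
\]
has the required matching property. Finally, $a,b\to p$ and $y\to z$, and all four pairs are stable or unstable with a constant independent of $n$. So $\psi_{z,n}\to\psi_z$ by Lemma~\ref{l.hol}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $z^1,\dots,z^J$ satisfying \eqref{det}. For large $n$, the determinant is still non-zero for the maps $\psi_{z^1,n},\dots,\psi_{z^J,n}$. So no non-zero polynomial of degree at most $2d$ vanishes at all of them. But each of them sends $P^n\bu$ to a marked flag that matches $P^{-n}\bs$. By Lemma~\ref{l.alg}, $e=1$.
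\end{proof}

\begin{rem}
Although we do not need it, Proposition~\ref{p.key} also recovers the pinching and twisting criterion of \cite{MOP} in this setting. Instead of richness, assume that the eigenvalues of $P$ have distinct moduli. Assume also that, for some $z$, we have $\psi_zU\cap S=0$ whenever $U,S$ are sums of eigenspaces with $\dim U+\dim S\le d$.

View the measures in $\bu$ and $\bs$ as measures $\hat\nu,\hat\nu'$ on the Grassmannians of subspaces of dimensions $\dim U_0+1$ and $\dim S_0+1$. These dimensions add up to $d-e+2$. The matching gives a coupling of $(\psi_{z,n}P^n)_*\hat\nu$ and $(P^{-n})_*\hat\nu'$ that is carried by the closed set of pairs with non-zero intersection. Under $P^{\pm n}$, every subspace converges to a sum of eigenspaces. A limit of the couplings therefore yields such sums $U,S$ with $\psi_zU\cap S\ne0$ and $\dim U+\dim S=d-e+2$. Hence $e=1$.
\end{rem}

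\section{Homoclinic classes of the volume}\label{s.hom}

In this section $f\in\mathcal A$, the measure $m$ is $\chi$-hyperbolic for $f$, and $g$ ranges over small neighborhoods of $f$ in $\Diff^2_m(M)$.

\begin{prop}\label{p.hom}
Let $p\sim_h m$ be a hyperbolic periodic point of $f$. For $g$ close to $f$, the measure $m$ is ergodic and $\chi$-hyperbolic, and the continuation of $p$ satisfies $p_g\sim_h m$.
\end{prop}

As in \cite{MOP}, which draws on \cite{BCS2}, the point is to have Pesin blocks that are uniform in $g$. We get them from an inequality between singular values.

\begin{lemma}\label{l.block}
For $g$ close to $f$, the measure $m$ is $\chi$-hyperbolic and $\dim E^+_g=\dim E^+_f$. For every $\varepsilon>0$ there is $C$ such that $m(\Delta(g,C,\varepsilon))\ge1/2$ for all $g$ close enough to $f$.
\end{lemma}

\begin{proof}
Let $u=\dim E^+_f$, and let $\Lambda_k(g)$ be the sum of the $k$ largest exponents of $g$. Each $\Lambda_k$ is upper semicontinuous. The center exponents keep their signs near $f$, so $\dim E^+_g=u$. The number $\Lambda_u(g)$ is the sum of $\int\log|\det Dg|_{E^{uu}}|\,dm$ and the positive center exponents, so it is continuous at $f$. Thus the least positive exponent $\Lambda_u-\Lambda_{u-1}$ is lower semicontinuous at $f$, and stays above $\chi$. The same applies to $g^{-1}$. This proves the first assertion.

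For $N\ge1$, put
\[
\varphi^+_g(x)=\big(\chi N+\log\|(Dg^N_x|_{E^+})^{-1}\|\big)^+,\qquad
\varphi^-_g(x)=\big(\chi N+\log\|Dg^N_x|_{E^-}\|\big)^+.
\]
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $Dg^N_x$, and let $s_1\ge\dots\ge s_u$ be those of its restriction to $E^+_x$. Since $s_i\le\sigma_i$, we have
\[
1\le\frac{\sigma_u}{s_u}\le\frac{\sigma_1\cdots\sigma_u}{s_1\cdots s_u}.
\]
The integral of $\log(s_1\cdots s_u)$ is $N\Lambda_u(g)$. Hence
\[
\int\varphi^+_g\,dm\le\int(\chi N-\log\sigma_u)^+dm+\int\log(\sigma_1\cdots\sigma_u)\,dm-N\Lambda_u(g).
\]
For fixed $N$, the right side is continuous at $g=f$. For $g=f$ it is $o(N)$, by Oseledets' theorem and bounded convergence. The same argument for $g^{-1}$ bounds $\int\varphi^-_g\,dm$.

Let $4\delta=\min\{\varepsilon,\chi/2\}$ and $\varphi_g=\varphi_g^++\varphi_g^-$. We can thus fix $N$ such that $\int\varphi_g\,dm\le\delta N$ for all $g$ close to $f$. By the maximal ergodic inequality for $g^N$ and for $g^{-N}$, there is a set of measure at least $1/2$ on which
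\[
\sum_{-n\le i<n'}\varphi_g(x_{iN})\le4\delta N(n+n')\quad\text{for all }n,n'\ge0.
\]
For such $x$, and for all $j\ge0$ and $k\in\mathbb Z$,
\[
\|Dg^{jN}|_{E^-(x_{kN})}\|,\ \|Dg^{-jN}|_{E^+(x_{kN})}\|\le e^{-\chi Nj+4\delta N(|k|+j)}\le e^{-\chi Nj/2+\varepsilon N|k|}.
\]
Passing to times that are not multiples of $N$ costs a factor $C$ independent of $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.hom}]
We first note that, for $f$ and almost every $x$, every neighborhood of $x$ in $W^u(x)$ meets $W^s(\mathcal O(p))$ transversally. Indeed, for some $R$, there is a set of positive measure of points $y$ that have a point $w\in W^u(y)\pitchfork W^s(\mathcal O(p))$ with $w_{-n}$ within leafwise distance $Re^{-\chi n}$ of $y_{-n}$ for all $n\ge0$. The forward orbit of $x$ visits this set infinitely often, and we pull the intersections back to $W^u(x)$.

Suppose that the proposition fails. By symmetry, we may assume that there are $g_k\to f$ such that
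\begin{equation}\label{empty}
W^u_{g_k}(x)\pitchfork W^s_{g_k}(\mathcal O(p_{g_k}))=\emptyset
\end{equation}
for all $k$ and almost every $x$. Take $\varepsilon$ as in (P3), and $C$ as in Lemma~\ref{l.block}. The points that belong to infinitely many of the blocks $\Delta(g_k,C,\varepsilon)$ form a set of measure at least $1/2$. Pick $x$ in this set satisfying both \eqref{empty} and the property in the first paragraph.

By (P3) and the Arzel\`a--Ascoli theorem, a subsequence of the local unstable manifolds of $x$ for $g_k$ converges in $C^1$ to a disc $D$ of dimension $\dim E^+_f$ around $x$. The diameter of $f^{-n}D$ decays exponentially, so $D$ is a neighborhood of $x$ in $W^u_f(x)$. Therefore $D$ meets $W^s_f(\mathcal O(p))$ transversally. This intersection persists for large $k$ in the subsequence, contradicting \eqref{empty}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Let $p$ be given by Theorem~\ref{katok} for $f$. Choose an open neighborhood $\mathcal U$ of $f$ in $\Diff^2_m(M)$ on which Lemma~\ref{l.hol} and Proposition~\ref{p.hom} apply, and on which $p_g$ is $\chi$-hyperbolic and has a transverse homoclinic point. Put
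\[
\mathcal W^u=\{g\in\mathcal U: p_g\text{ is rich}\}.
\]
By Theorem~\ref{B}, $Dg|_{E^{uu}}$ has simple spectrum for every $g\in\mathcal W^u$.

\smallskip
\emph{The set $\mathcal W^u$ is $C^2$-open.} The points $z^i$ in \eqref{det} have continuations, which form $K$-stable and $K$-unstable pairs with $p_g$ for a locally uniform $K$. By Lemma~\ref{l.hol}(c), their transition maps vary continuously, so \eqref{det} persists.

\smallskip
\emph{The set $\mathcal W^u$ is $C^r$-dense in $\mathcal U\cap\Diff^r_m(M)$.} Let $g\in\mathcal U$ be $C^r$, and write $p$ for $p_g$. By the Birkhoff--Smale theorem, there are $z^1,\dots,z^J\in W^u(p)\pitchfork W^s(p)$ on distinct non-periodic orbits. These orbits accumulate only on $\mathcal O(p)$. So there are disjoint balls $B_i$ centered at $z^i$ that contain no other point of these orbits and no point of $\mathcal O(p)$.

Given $R_i\in\GL(E_{z^i})$ close to the identity, there is a volume-preserving diffeomorphism $h$, supported in $\bigcup B_i$, such that
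\[
h(z^i)=z^i,\qquad Dh_{z^i}=R_i\oplus t_i\,\mathrm{Id}\quad\text{on }E^{uu}\oplus(E^c\oplus E^{ss}),
\]
where $t_i>0$ makes the determinant equal to one. Moreover, $h$ tends to the identity in $C^\infty$ as the $R_i$ do. To construct $h$, work in a volume-preserving chart and write the desired derivative as $\exp X$ with $\operatorname{tr}X=0$. The linear vector field $X$ satisfies $\iota_X\mathrm{vol}=d\omega$, with $\omega$ depending linearly on $X$. Cut off $\omega$ inside $B_i$, and take the time-one map of the corresponding divergence-free field.

The map $g\circ h$ has the same orbits of $p$ and of the $z^i$ as $g$, and the $z^i$ remain transverse homoclinic points. The splitting $E^{uu}\oplus(E^c\oplus E^{ss})$ along these orbits is still invariant and dominated, so it does not change. By \eqref{hol}, the new transition maps are
\[
H^s_{z^i,p}\,R_i\,H^u_{p,z^i},\qquad i=1,\dots,J,
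\]
where the holonomies are those of $g$. They vary independently over neighborhoods of the $\psi_{z^i}$. A non-zero polynomial cannot vanish on an open set, so \eqref{det} holds for some $R_i$ arbitrarily close to the identity.

\smallskip
After shrinking $\mathcal U$, the same argument for $f^{-1}$ gives a $C^2$-open and $C^r$-dense set $\mathcal W^s\subset\mathcal U$ on which $Dg|_{E^{ss}}$ has simple spectrum. The set $\mathcal W=\mathcal W^u\cap\mathcal W^s$ has all the required properties. \qed

\begin{thebibliography}{BPVL}

\bibitem[Ar]{Ar} L. Arnold. \emph{Random dynamical systems.} Springer-Verlag, 1998.

\bibitem[ACW]{ACW} A. Avila, S. Crovisier, A. Wilkinson. $C^1$ density of stable ergodicity. \emph{Adv. Math.} \textbf{379} (2021).

\bibitem[AV1]{AV1} A. Avila, M. Viana. Simplicity of Lyapunov spectra: a sufficient criterion. \emph{Port. Math.} \textbf{64} (2007), 311--376.

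\bibitem[AV2]{AV2} A. Avila, M. Viana. Extremal Lyapunov exponents: an invariance principle and applications. \emph{Invent. Math.} \textbf{181} (2010), 115--178.

\bibitem[BPVL]{BPVL} L. Backes, M. Poletti, P. Varandas, Y. Lima. Simplicity of Lyapunov spectrum for linear cocycles over non-uniformly hyperbolic systems. \emph{Ergod. Th. Dynam. Sys.} \textbf{40} (2020), 2947--2969.

\bibitem[BF]{BF} U. Bader, A. Furman. Lyapunov spectrum via boundary theory I. Preprint, \emph{arXiv:2504.09731}, 2025.

\bibitem[BP]{BP} L. Barreira, Ya. Pesin. \emph{Nonuniform hyperbolicity.} Encyclopedia of Mathematics and its Applications, vol. 115. Cambridge University Press, 2007.

\bibitem[BDQ]{BDQ} S. Bednarski, J. DeWitt, A. Quas. Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise. Preprint, \emph{arXiv:2507.04058}, 2025.

\bibitem[BGV]{BGV} C. Bonatti, X. G\'omez-Mont, M. Viana. G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{20} (2003), 579--624.

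\bibitem[BV]{BV} C. Bonatti, M. Viana. Lyapunov exponents with multiplicity 1 for deterministic products of matrices. \emph{Ergod. Th. Dynam. Sys.} \textbf{24} (2004), 1295--1330.

\bibitem[BCS1]{BCS1} J. Buzzi, S. Crovisier, O. Sarig. Measures of maximal entropy for surface diffeomorphisms. \emph{Ann. of Math.} \textbf{195} (2022), 421--508.

\bibitem[BCS2]{BCS2} J. Buzzi, S. Crovisier, O. Sarig. Strong positive recurrence and exponential mixing for diffeomorphisms. Preprint, \emph{arXiv:2501.07455}, 2025.

\bibitem[EM]{EM} A. Eskin, C. Matheus. A coding-free simplicity criterion for the Lyapunov exponents of Teichm\"uller curves. \emph{Geom. Dedicata} \textbf{179} (2015), 45--67.

\bibitem[F]{F} H. Furstenberg. Noncommuting random products. \emph{Trans. Amer. Math. Soc.} \textbf{108} (1963), 377--428.

\bibitem[GM]{GM} I. Ya. Gol'dsheid, G. A. Margulis. Lyapunov indices of a product of random matrices. \emph{Uspekhi Mat. Nauk} \textbf{44} (1989), 13--60.

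\bibitem[GR]{GR} Y. Guivarc'h, A. Raugi. Products of random matrices: convergence theorems. \emph{Contemp. Math.} \textbf{50} (1986), 31--54.

\bibitem[K]{K} A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{51} (1980), 137--173.

\bibitem[L]{L} F. Ledrappier. Positivity of the exponent for stationary sequences of matrices. In \emph{Lyapunov exponents (Bremen, 1984)}, Lecture Notes in Math. \textbf{1186}, Springer-Verlag, 1986, 56--73.

\bibitem[LS]{LS} F. Ledrappier, J.-M. Strelcyn. A proof of the estimation from below in Pesin's entropy formula. \emph{Ergod. Th. Dynam. Sys.} \textbf{2} (1982), 203--219.

\bibitem[Le]{Le} P. Lessa. Entropy and dimension of disintegrations of stationary measures. \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{8} (2021), 105--129.

\bibitem[MOP]{MOP} K. Marin, D. Obata, M. Poletti. Simple Lyapunov spectrum of partially hyperbolic diffeomorphisms. Preprint, arXiv, July 2025.

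\bibitem[O]{O} S. Ben Ovadia. Symbolic dynamics for non uniformly hyperbolic diffeomorphisms of compact smooth manifolds. \emph{J. Mod. Dyn.} \textbf{13} (2018), 43--113.

\bibitem[P]{P} Ya. B. Pesin. Families of invariant manifolds that correspond to nonzero characteristic exponents. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{40} (1976), 1332--1379.

\bibitem[S]{S} O. Sarig. Symbolic dynamics for surface diffeomorphisms with positive entropy. \emph{J. Amer. Math. Soc.} \textbf{26} (2013), 341--426.

\bibitem[V]{V} M. Viana. Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents. \emph{Ann. of Math.} \textbf{167} (2008), 643--680.

\end{thebibliography}
\end{document}
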